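\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bL}{\mathbb L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\sP}{\mathscr P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Stability under displacement monotonicity]{A short proof of stability for displacement monotone Mean Field Games systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\'esz\'aros and Mou proved that solutions of Mean Field Games systems with displacement monotone, possibly non-separable data depend in a Lipschitz way on the initial distribution. Their theorem holds for every time horizon and every intensity of the individual noise, including zero. This note gives a simpler proof. It consists of one first variation identity and one Gr\"onwall estimate, applied first to the population and then to a single agent. It needs no backward stochastic equation, no parabolic regularity theory and no semiconcavity estimate.
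\end{abstract}

\maketitle

\section{Introduction}

Mean Field Games (MFG), which go back to Lasry--Lions \cite{LL} and Huang--Malham\'e--Caines \cite{HMC}, describe Nash equilibria among a continuum of agents. Given $T>0$, $\beta\in\R$ and $\rho_0\in\sP_2(\R^d)$, we consider the system
\begin{equation}\label{eq:mfg}
\left\{
\begin{array}{ll}
-\partial_t u-\frac{\beta^2}{2}\Delta_x u+H(x,-D_xu,\rho_t)=0, & \text{in }(0,T)\times\R^d,\\[3pt]
\partial_t\rho_t-\frac{\beta^2}{2}\Delta_x\rho_t+D_x\cdot\big(\rho_t\,D_pH(x,-D_xu,\rho_t)\big)=0, & \text{in }(0,T)\times\R^d,\\[3pt]
u(T,\cdot)=g(\cdot,\rho_T),\qquad \rho|_{t=0}=\rho_0,
\end{array}
\right.
\end{equation}
where $H(x,p,\mu)=\sup_v\{p\cdot v-L(x,v,\mu)\}$. An agent moves according to $\mathrm dX_t=\alpha_t\dd t+\beta\dd B_t$ and pays the running cost $L(X_t,\alpha_t,\rho_t)$ and the final cost $g(X_T,\rho_T)$. The function $u$ is the least expected cost, and $\rho_t$ is the distribution of the agents.

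\medskip

\noindent{\bf Literature overview.}
The classical uniqueness criterion for \eqref{eq:mfg} is the monotonicity condition of \cite{LL}. Displacement monotonicity is a different one. It appears under another name in the work of Ahuja \cite{Ahu}, and it was extended to non-separable Hamiltonians by Gangbo, M\'esz\'aros, Mou and Zhang \cite{GMMZ}. M\'esz\'aros and Mou \cite{MM} weakened that condition and proved uniqueness and stability for \eqref{eq:mfg} with $C^{1,1}$ data and arbitrary $T$ and $\beta$. Later applications include degenerate master equations \cite{BMM}, the convergence problem \cite{JT,JM}, long time behavior \cite{CM} and numerical schemes \cite{MO,Mey}.

\medskip

\noindent{\bf Our main result.}
We give a new proof of the uniqueness and stability theorem of \cite{MM}, namely Theorem 1.2 there, made precise in Theorem 4.5 and Corollary 4.6. The full statement is Theorem \ref{thm:main} below.

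\begin{theorem}
Let $L$ and $g$ be displacement monotone with Lipschitz gradients, and let $L$ be strongly convex in $v$. Then any two solution pairs $(u^1,\rho^1)$, $(u^2,\rho^2)$ of \eqref{eq:mfg} satisfy
\[
\sup_{t\in[0,T]}W_2(\rho^1_t,\rho^2_t)+\sup_{t\in[0,T]}\|D_xu^1(t,\cdot)-D_xu^2(t,\cdot)\|_{L^\infty(\R^d)}\le C\,W_2(\rho^1_0,\rho^2_0),
\]
where $C$ depends only on $T$ and the data.
\end{theorem}

The idea is the following. An optimal path minimizes its cost minus the value at its starting point, and it does so among all paths, \emph{wherever they start}. We subtract the first order conditions of two optimal paths driven by the same noise. Testing the resulting identity with a constant bounds the difference of the gradients $D_xu^i$ by the $H^1$ distance between the paths. Testing it with the difference of the paths bounds that distance by the initial distance and a defect of monotonicity. For two populations the defect is zero, which gives the bound on $\rho^1-\rho^2$. For two single agents it is at most $\sup_tW_2(\rho^1_t,\rho^2_t)$, which gives the bound on $D_xu^1-D_xu^2$.

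The existence theorem of \cite{MM} is a separate result, proved under convexity rather than monotonicity. We neither use nor reprove it.

\medskip

\noindent{\bf Comparison with earlier proofs.}
The proof in \cite{MM} has four parts:
\begin{enumerate}
\item a bound on $D^2_xu$ in terms of the data, from convexity and semiconcavity (Lemma 3.4 and Remark 3.5 there);
\item a forward-backward stochastic system, obtained by differentiating the Hamilton--Jacobi equation, with Schauder estimates when $\beta\neq0$ (Theorem 4.1);
\item the propagation of monotonicity, in Hamiltonian form, along this system (Theorem 4.2);
\item Gr\"onwall estimates for the population, for individual trajectories and for the gradients, which are then coupled (Theorem 4.5).
\end{enumerate}
Arguments of this type are also used in \cite{BMM,CM,MO}. Here a verification lemma replaces (2), and the single estimate of Lemma \ref{lem:key} replaces (3) and (4). The bound in (1) is no longer an ingredient and comes out of the theorem.

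The closest work in method is that of Meynard \cite[Section 2.1]{Mey}, who deduces uniqueness of equilibria directly from first order conditions in the controls. He assumes that the monotonicity of $L$ is \emph{strong} in the control variable. Jackson and M\'esz\'aros \cite[Assumption 1.3]{JM} allow a loss in that strong inequality, provided it is small in terms of $T$. Both papers treat the more general games of controls, but neither hypothesis covers the theorem of \cite{MM}. For instance, the convex Lagrangian $\frac12|v-x|^2+\frac12(|v|-1)_+^2$ is admissible in \cite{MM}. Comparing $(x,v)=(0,0)$ with $(e,e)$, $|e|=1$, shows that it violates the first hypothesis, and the second one when $T\ge\sqrt2$.

Several ingredients below are borrowed. The verification argument is classical \cite{FS}, as is pairing a monotone system with the difference of two solutions \cite{PW}. Step 3 of Lemma \ref{lem:key} is the Lagrangian counterpart of the first half of the proof of \cite[Theorem 4.5]{MM}. Lemma \ref{lem:frozen} is known from \cite[Lemma 2.6]{GMMZ} and \cite[Lemmas 2.3 and 2.5]{MM}, and we reprove it by a standard localization. Our contribution is to reduce both stability estimates to one lemma through the first variation with free initial point. Beyond basic stochastic calculus, the proof quotes only two standard facts on \emph{linear} equations.

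\medskip

Section \ref{sec:assumptions} lists the assumptions, Section \ref{sec:variation} derives the first variation identity, and Section \ref{sec:uniqueness} proves the theorem.

\section{Standing assumptions}\label{sec:assumptions}

We work on a filtered probability space $(\Omega,(\cF_t)_{t\in[0,T]},\mathbb P)$ that satisfies the usual conditions and carries a $d$-dimensional Brownian motion $B$. We take $\cF_0$ atomless, so that every probability measure on a Euclidean space is the law of an $\cF_0$-measurable random variable. We write $\bL^2(\cF_t)$ for the square integrable $\cF_t$-measurable random vectors, $\|\xi\|=(\E|\xi|^2)^{1/2}$, and $\cL_\xi$ for the law of $\xi$. The space $\sP_2(\R^d)$ of probability measures with finite second moment carries the Wasserstein distance $W_2$. Thus $W_2(\cL_\xi,\cL_{\xi'})\le\|\xi-\xi'\|$, and for given laws equality holds for some $\xi,\xi'\in\bL^2(\cF_0)$.

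Let $L:\R^{2d}\times\sP_2(\R^d)\to\R$ and $g:\R^d\times\sP_2(\R^d)\to\R$ be differentiable in the Euclidean variables. Write $z=(x,v)$ and $DL=(D_xL,D_vL)$. We assume that $\mu\mapsto L(0,0,\mu)$ is continuous and that, for some $K,\lambda>0$ and all arguments,
\begin{gather}
\begin{aligned}
|DL(z,\mu)-DL(z',\mu')|&\le K\big(|z-z'|+W_2(\mu,\mu')\big),\\
|D_xg(x,\mu)-D_xg(x',\mu')|&\le K\big(|x-x'|+W_2(\mu,\mu')\big),
\end{aligned}\tag{H1}\label{H1}\\[3pt]
[D_vL(x,v,\mu)-D_vL(x,v',\mu)]\cdot(v-v')\ge\lambda|v-v'|^2.\tag{H2}\label{H2}
\end{gather}
Then $D_pH(x,p,\mu)$ is the unique $v$ with $D_vL(x,v,\mu)=p$, and
\begin{equation}\label{eq:DpH}
\lambda|D_pH(x,p,\mu)-D_pH(x',p',\mu')|\le|p-p'|+K\big(|x-x'|+W_2(\mu,\mu')\big).
\end{equation}
We also assume
\begin{equation}
\sup_{\mu\in\sP_2(\R^d)}|D_pH(0,0,\mu)|<\infty.\tag{H3}\label{H3}
\end{equation}
Finally, $g$ and $L$ are \emph{displacement monotone}: for all $Z^i=(X^i,V^i)\in\bL^2(\cF_T)$, $i=1,2$,
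\begin{align}
\E\big\{[D_xg(X^1,\cL_{X^1})-D_xg(X^2,\cL_{X^2})]\cdot(X^1-X^2)\big\}&\ge0,\tag{H4}\label{H4}\\
\E\big\{[DL(Z^1,\cL_{X^1})-DL(Z^2,\cL_{X^2})]\cdot(Z^1-Z^2)\big\}&\ge0.\tag{H5}\label{H5}
\end{align}
These assumptions are in force from now on.

\begin{remark}\label{rmk:hyp}
All of them are among the assumptions of \cite[Section 2]{MM}. We do not need the lower bounds on $L$ and $g$ or the $W_1$-continuity imposed there. Condition \eqref{H2} appears in \cite{MM} in its equivalent dual form, the Lipschitz continuity of $D_pH$ in $p$. This is listed in \cite[Remark 2.6]{MM} as part of the Hamiltonian form of the hypotheses, and it is used in the proof of the theorem. The Lagrangian form of the hypotheses in \cite{MM} mentions only strict convexity in $v$. Remark \ref{rmk:strict} shows that the theorem is false with strict convexity alone, so \eqref{H2} must be read as one of its hypotheses.
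\end{remark}

\begin{lemma}\label{lem:frozen}
For each fixed $\mu\in\sP_2(\R^d)$, the maps $DL(\cdot,\mu)$ and $D_xg(\cdot,\mu)$ are monotone.
\end{lemma}

\begin{proof}
Fix $z^1,z^2\in\R^{2d}$, a random variable $\xi$ with law $\mu$, and events $A_n$ with $0<\mathbb P(A_n)\to0$. Let $Z^i_n$ equal $z^i$ on $A_n$ and $(\xi,0)$ elsewhere. The law $\mu^i_n$ of its first component tends to $\mu$ in $W_2$. Since $Z^1_n=Z^2_n$ outside $A_n$, \eqref{H5} reads
\[
\mathbb P(A_n)\,[DL(z^1,\mu^1_n)-DL(z^2,\mu^2_n)]\cdot(z^1-z^2)\ge0.
\]
Divide by $\mathbb P(A_n)$ and let $n\to\infty$. The same argument applies to $g$, using \eqref{H4}.
\end{proof}

\section{The first variation along optimal paths}\label{sec:variation}

We use the notion of solution of \cite[Definition 3.2]{MM}, except that $u$ need not be locally Lipschitz in time.

\begin{definition}\label{def:sol}
A \emph{solution pair} $(u,\rho)$ of \eqref{eq:mfg} consists of
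\begin{itemize}
\item[(i)] a viscosity solution $u\in C([0,T]\times\R^d)$ of the first equation, with $u(T,\cdot)=g(\cdot,\rho_T)$ and with $D^2_xu(t,\cdot)$ essentially bounded, uniformly in $t$;
\item[(ii)] a $W_1$-continuous curve $\rho:[0,T]\to\sP_2(\R^d)$ that starts at $\rho_0$ and solves the second equation in the sense of distributions.
\end{itemize}
\end{definition}

To pass from the equations to paths we use two linear facts, valid for every $\beta\in\R$.
\begin{itemize}
\item[(A)] \cite[Theorem 2.5]{Tre}. Let $b$ be a Borel vector field, and let $(\rho_t)_{t\in[0,T]}$ be a narrowly continuous curve of probability measures with $\int_0^T\!\int|b|\dd\rho_t\dd t<\infty$. If $\partial_t\rho-\frac{\beta^2}2\Delta_x\rho+D_x\cdot(\rho b)=0$ in distributions, then $\mathrm dX_t=b(t,X_t)\dd t+\beta\dd B_t$ has a weak solution whose law is $\rho_t$ at each time $t$.
\item[(B)] \cite[Theorem 1]{Ish}. If $u$ and $f$ are continuous on $(0,T)\times\R^d$ and $-\partial_tu-\frac{\beta^2}2\Delta_xu+f=0$ in the viscosity sense, then this equation holds in distributions.
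\end{itemize}

Fix a solution pair and put
\[
b(t,x):=D_pH(x,-D_xu(t,x),\rho_t),\qquad f(t,x):=H(x,-D_xu(t,x),\rho_t).
\]
The gradient $D_xu$ is Lipschitz in $x$, uniformly in $t$. It is jointly continuous, being a uniform limit of difference quotients of $u$. Hence $D_xu$ grows at most linearly and $u$ at most quadratically in $x$, uniformly in $t$. By \eqref{eq:DpH} and \eqref{H3}, $b$ is Lipschitz in $x$ with linear growth, uniformly in $t$. It is Borel, because closed $W_2$-balls are $W_1$-closed and so $t\mapsto\rho_t$ is Borel for $W_2$. The constants in these bounds serve only to justify integrability. They will not enter the final estimate.

Let $t_0\in[0,T]$. A \emph{variation} on $[t_0,T]$ is a process $\phi_t=\phi_{t_0}+\int_{t_0}^t\dot\phi_s\dd s$, where $\phi_{t_0}\in\bL^2(\cF_{t_0})$ and $\dot\phi$ is progressively measurable with $\int_{t_0}^T\|\dot\phi_t\|^2\dd t<\infty$. We write $\hat\phi_t:=(\phi_t,\dot\phi_t)$. A \emph{path} is a process $X_t=\phi_t+\beta(B_t-B_{t_0})$ with $\phi$ a variation. Its \emph{control} is $\alpha:=\dot\phi$, and its cost is
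\[
J(X):=\E\Big\{\int_{t_0}^TL(X_t,\alpha_t,\rho_t)\dd t+g(X_T,\rho_T)\Big\}.
\]
Every path satisfies $\E\sup_t|X_t|^2<\infty$, and the difference of two paths is a variation. For $\xi\in\bL^2(\cF_{t_0})$, the \emph{feedback path} from $(t_0,\xi)$ is the unique strong solution of
\begin{equation}\label{eq:sde}
\mathrm dX_t=b(t,X_t)\dd t+\beta\dd B_t,\qquad X_{t_0}=\xi.
\end{equation}
It is a path with control $\alpha_t=b(t,X_t)$.

\begin{lemma}\label{lem:variation}
\begin{itemize}
\item[(i)] If $\cL_\xi=\rho_0$, the feedback path from $(0,\xi)$ has law $\rho_t$ at each time $t$.
\item[(ii)] Every path satisfies $\E\,u(t_0,X_{t_0})\le J(X)$, with equality for feedback paths.
\item[(iii)] The feedback path from $(t_0,\xi)$ satisfies, for every variation $\phi$,
\begin{equation}\label{eq:EL}
\E\{D_xu(t_0,\xi)\cdot\phi_{t_0}\}=\E\Big\{\int_{t_0}^TDL(X_t,\alpha_t,\rho_t)\cdot\hat\phi_t\dd t+D_xg(X_T,\rho_T)\cdot\phi_T\Big\}.
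\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first moments of $\rho_t$ are bounded and $b$ has linear growth, so (A) applies. Since $b$ is Lipschitz in $x$, solutions of \eqref{eq:sde} are unique in law.

(ii) By (i), $\rho$ is $W_2$-continuous. So $L(x,v,\rho_t)$ and $f=-D_xu\cdot b-L(x,b,\rho_t)$ are continuous and grow at most quadratically, uniformly in $t$. A test function that touches $u$ has the same $x$-gradient as $u$ at the contact point. Therefore $u$ is a viscosity solution of the linear equation in (B), and hence a distributional one.

Let $u_n$ and $f_n$ be the convolutions in $x$ of $u$ and $f$ with a mollifier supported in $\{|x|\le1/n\}$. Then $\partial_tu_n=f_n-\frac{\beta^2}2\Delta_xu_n$. The right-hand side is continuous, so $u_n\in C^{1,2}([0,T]\times\R^d)$, and It\^o's formula gives
\[
\E\{u_n(T,X_T)-u_n(t_0,X_{t_0})\}=\E\int_{t_0}^T\big[f_n(t,X_t)+D_xu_n(t,X_t)\cdot\alpha_t\big]\dd t.
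\]
By dominated convergence the same identity holds for $u$ and $f$. By the definition of $H$, the limiting integrand is at least $-L(X_t,\alpha_t,\rho_t)$, with equality when $\alpha_t=b(t,X_t)$. Since $u(T,\cdot)=g(\cdot,\rho_T)$, this proves (ii).

(iii) By (ii), the function $\e\mapsto J(X+\e\phi)-\E\,u(t_0,\xi+\e\phi_{t_0})$ is nonnegative on $\R$ and vanishes at $0$. The gradients of $L$, $g$ and $u(t_0,\cdot)$ are Lipschitz, so we may expand under the integrals with an error $O(\e^2)$. The first order term must vanish, which is \eqref{eq:EL}.
\end{proof}

\section{Uniqueness and stability of solutions}\label{sec:uniqueness}

In this section $C$ denotes constants that depend only on $T$, $K$ and $\lambda$. Let $(u^1,\rho^1)$ and $(u^2,\rho^2)$ be solution pairs, let $t_0\in[0,T]$, and let $\xi^1,\xi^2\in\bL^2(\cF_{t_0})$. Let $X^i$ be the feedback path of $(u^i,\rho^i)$ from $(t_0,\xi^i)$, with control $\alpha^i$. Set
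\begin{align*}
\eta_t&:=X^1_t-X^2_t, & F_t&:=DL(X^1_t,\alpha^1_t,\rho^1_t)-DL(X^2_t,\alpha^2_t,\rho^2_t),\\
P&:=D_xu^1(t_0,\xi^1)-D_xu^2(t_0,\xi^2), & G&:=D_xg(X^1_T,\rho^1_T)-D_xg(X^2_T,\rho^2_T).
\end{align*}
Then $\eta$ is a variation with $\dot\eta=\alpha^1-\alpha^2$. Subtracting the two identities \eqref{eq:EL} gives, for every variation $\phi$,
\begin{equation}\label{eq:diff}
\E\{P\cdot\phi_{t_0}\}=\int_{t_0}^T\E\{F_t\cdot\hat\phi_t\}\dd t+\E\{G\cdot\phi_T\}.
\end{equation}
In the next lemma, $\kappa$ measures the defect of monotonicity along the two paths.

\begin{lemma}\label{lem:key}
Suppose that $\kappa\ge0$ satisfies, for all $t\in[t_0,T]$,
\begin{equation}\label{eq:defect}
W_2(\rho^1_t,\rho^2_t)\le\|\eta_t\|+\kappa,\quad
\E\{F_t\cdot\hat\eta_t\}\ge-K\kappa\|\hat\eta_t\|,\quad
\E\{G\cdot\eta_T\}\ge-K\kappa\|\eta_T\|.
\end{equation}
Then $\ \sup_{t\in[t_0,T]}\|\eta_t\|+\|P\|\le C\big(\|\xi^1-\xi^2\|+\kappa\big)$.
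\end{lemma}

\begin{proof}
Put
\[
a:=\|\eta_{t_0}\|+\kappa,\qquad y(t):=\|\eta_{t_0}\|^2+\int_{t_0}^t\|\dot\eta_s\|^2\dd s,\qquad N:=\sqrt{y(T)}<\infty.
\]
By the Cauchy--Schwarz inequality, $\|\eta_t\|^2\le(1+T)y(t)$ and $\int_{t_0}^T\|\hat\eta_t\|\dd t\le CN$.

\smallskip
\emph{Step 1.} Take the constant variation $\phi\equiv P$ in \eqref{eq:diff}. By \eqref{H1} and the first inequality in \eqref{eq:defect},
\begin{equation}\label{eq:P}
\|P\|\le\int_{t_0}^T\|F_t\|\dd t+\|G\|\le C(N+\kappa).
\end{equation}

\emph{Step 2.} Take $\phi=\eta$ in \eqref{eq:diff} and fix $t\in[t_0,T]$. By \eqref{eq:defect}, the integral over $[t,T]$ and the final term add up to at least $-C\kappa N$. Hence
\begin{equation}\label{eq:upper}
\int_{t_0}^t\E\{F_s\cdot\hat\eta_s\}\dd s\le\|P\|\,\|\eta_{t_0}\|+C\kappa N\le Ca(N+a).
\end{equation}

\emph{Step 3.} Add and subtract $DL(X^1_s,\alpha^2_s,\rho^1_s)$ in $F_s$. In the first of the two resulting differences only the control changes. By \eqref{H2} and \eqref{H1}, its product with $\hat\eta_s$ is at least $\lambda|\dot\eta_s|^2-K|\dot\eta_s||\eta_s|$. The second difference has norm at most $K(2\|\eta_s\|+\kappa)$. Young's inequality therefore gives
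\[
\E\{F_s\cdot\hat\eta_s\}\ge\tfrac\lambda2\|\dot\eta_s\|^2-C\big(\|\eta_s\|^2+\kappa^2\big).
\]
Inserting this in \eqref{eq:upper}, we find
\[
y(t)\le Ca(N+a)+C\int_{t_0}^ty(s)\dd s,\qquad t\in[t_0,T].
\]
By Gr\"onwall's lemma $N^2\le Ca(N+a)$, so $N\le Ca$. This bounds $\sup_t\|\eta_t\|$, and \eqref{eq:P} bounds $\|P\|$.
\end{proof}

\begin{theorem}\label{thm:main}
Under the standing assumptions, there is a constant $C=C(T,K,\lambda)$ with the following property. For any $\beta\in\R$ and any solution pairs $(u^1,\rho^1)$, $(u^2,\rho^2)$ of \eqref{eq:mfg} with initial data $\rho^1_0,\rho^2_0\in\sP_2(\R^d)$,
\begin{equation}\label{eq:main1}
\sup_{t\in[0,T]}W_2(\rho^1_t,\rho^2_t)\le C\,W_2(\rho^1_0,\rho^2_0),
\end{equation}
and, for all $t\in[0,T]$ and $x^1,x^2\in\R^d$,
\begin{equation}\label{eq:main2}
|D_xu^1(t,x^1)-D_xu^2(t,x^2)|\le C\big(|x^1-x^2|+W_2(\rho^1_0,\rho^2_0)\big).
\end{equation}
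In particular,
\[
\sup_{t\in[0,T]}\|D_xu^1(t,\cdot)-D_xu^2(t,\cdot)\|_{L^\infty(\R^d)}\le C\,W_2(\rho^1_0,\rho^2_0).
\]
\end{theorem}

\begin{proof}
\emph{The population.} Take $t_0=0$ and $\xi^i$ with law $\rho^i_0$ such that $\|\xi^1-\xi^2\|=W_2(\rho^1_0,\rho^2_0)$. By Lemma \ref{lem:variation}(i), $X^i_t$ has law $\rho^i_t$. So $W_2(\rho^1_t,\rho^2_t)\le\|\eta_t\|$, and by \eqref{H5} and \eqref{H4} the inequalities \eqref{eq:defect} hold with $\kappa=0$. The bound on $\eta$ in Lemma \ref{lem:key} gives \eqref{eq:main1}.

\smallskip
\emph{A single agent.} Take any $t_0$, the deterministic points $\xi^i=x^i$, and $\kappa=\sup_tW_2(\rho^1_t,\rho^2_t)$. Replacing $\rho^2$ by $\rho^1$ in the definitions of $F_t$ and $G$, with the paths unchanged, alters each of them by at most $K\kappa$. After this replacement $F_t\cdot\hat\eta_t\ge0$ and $G\cdot\eta_T\ge0$, by Lemma \ref{lem:frozen}. So \eqref{eq:defect} holds. The bound on $P$ in Lemma \ref{lem:key}, together with \eqref{eq:main1}, gives \eqref{eq:main2} at time $t_0$.
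\end{proof}

Applying \eqref{eq:main2} to two copies of the same solution pair shows that $|D^2_xu|\le C(T,K,\lambda)$, whatever the bound in Definition \ref{def:sol} was.

\begin{corollary}
For each $\rho_0\in\sP_2(\R^d)$, the system \eqref{eq:mfg} has at most one solution pair.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, two solution pairs share $\rho$ and $D_xu$. They therefore have the same cost $J$ and the same feedback path $X$ from any $(t_0,x)$. By Lemma \ref{lem:variation}(ii), $u^1(t_0,x)=J(X)=u^2(t_0,x)$.
\end{proof}

We close with the example announced in Remark \ref{rmk:hyp}. It plays no role in the proof.

\begin{remark}\label{rmk:strict}
Estimate \eqref{eq:main1} can fail if \eqref{H2} is weakened to strict convexity. Let $d=2$, $T=1$, $\beta=0$, and
\[
L(v)=\tfrac12|v|^2+\cos|v|,\qquad g(x)=\tfrac12x_1^2+\tfrac12(x_2)_+^2-2\pi x_2.
\]
Both functions are convex, bounded below and independent of $\mu$, with Lipschitz gradients. Moreover $L$ is superlinear and strictly convex, with $DL(v)=(|v|-\sin|v|)\,v/|v|$. So all the hypotheses of \cite{MM} in their Lagrangian form are satisfied. The Hopf--Lax function
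\[
u(t,x)=\min_v\big\{(1-t)L(v)+g(x+(1-t)v)\big\}
\]
is a locally Lipschitz viscosity solution. It inherits the bounds $0\le D^2_xu\le I$ from $g$ and the convexity of $L$.

For small $\e\ge0$, define $v^\e$ by $DL(v^\e)=(-\e,2\pi)$, and put $x^\e=(\e-v^\e_1,-7)$. Then $Dg(x^\e+v^\e)=(\e,-2\pi)=-DL(v^\e)$. Hence $v^\e$ is the minimizer at each point $(t,x^\e+tv^\e)$, and $-D_xu=DL(v^\e)$ there. So $u$ and $\rho^\e_t=\delta_{x^\e+tv^\e}$ form a solution pair.

Write $|v^\e|=2\pi+s$. Then $s-\sin s=\sqrt{4\pi^2+\e^2}-2\pi$, so $s$ is of exact order $\e^{2/3}$ as $\e\to0$. Since $v^\e_1=O(\e)$, we get $W_2(\rho^\e_0,\rho^0_0)=O(\e)$, whereas $W_2(\rho^\e_1,\rho^0_1)\ge s-O(\e)$. The ratio of the two distances is unbounded.
\end{remark}

\end{document}
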